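\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\Adv}{\mathrm{Adv}^{\pm}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
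\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Perfect composition and approximate degree]{Finite propagation and the perfect composition problem for approximate degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum query complexity is equivalent to the general adversary bound, which is exactly multiplicative under composition of Boolean functions. Approximate degree was recently shown to be multiplicative up to a constant factor. We prove that it is not equivalent to any exactly multiplicative measure, even up to a subpolynomial factor: there are total functions $f$ and $g$ for which the approximate degree of $(f\circ g)^k$ is polynomially larger than that of $f^k\circ g^k$. The proof rests on an adversary bound $\Lambda$ for polynomials, in which the input bits are required to have finite propagation with respect to a Hamiltonian. We show that $\Lambda$ is equivalent to approximate degree and that it is exactly the amortized approximate degree: for every fixed error, the parity of $M$ copies of $f$ has approximate degree $(M+O(\sqrt M))\Lambda(f)$, uniformly in $f$.
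\end{abstract}

\maketitle

\section{Introduction}

Approximate degree measures how well a Boolean function can be described by real polynomials. Its systematic study goes back to Nisan and Szegedy \cite{NS94}, and since \cite{BBCMW01} it has been one of the two main tools for proving quantum query lower bounds (see \cite{BT22} for a survey). Let $\Omega_n=\{-1,1\}^n$. In this paper a \emph{Boolean function} is always a total map $f\colon\Omega_n\to\{-1,1\}$. For $\eps\in(0,1)$, we write $\deg_\eps(f)$ for the least degree of a real polynomial $p$ with $|f-p|\leq\eps$ on $\Omega_n$, and $\adeg(f)=\deg_{1/3}(f)$ is the \emph{approximate degree} of $f$. The \emph{composition} of $f$ with a Boolean function $g$ on $\Omega_m$ is given by
\[
(f\circ g)(x^1,\dots,x^n)=f(g(x^1),\dots,g(x^n)),\qquad x^1,\dots,x^n\in\Omega_m,
\]
and $f^k$ denotes the $k$-fold composition of $f$ with itself.

Sherstov proved that $\adeg(f\circ g)=O(\adeg(f)\adeg(g))$ \cite{She13a}. The reverse inequality was a long-standing conjecture, which Pednekar and Podder have recently proved \cite[Theorem 18]{PP26}. Both inequalities lose a constant factor, and in a formula of depth $k$ this factor is paid $k$ times. Quantum query complexity also composes only up to a constant, but there the loss does not accumulate. The reason is that it is equivalent to the general adversary bound $\Adv$, which satisfies
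\[
\Adv(f\circ g)=\Adv(f)\Adv(g)
\]
exactly \cite{HLS07,Rei11,LMRSS11}. Exact degree and spectral sensitivity obey the same identity (see \cite{Tal13,ABKRT21}). Call a positive function $\mu$ on nonconstant Boolean functions \emph{multiplicative} if $\mu(f\circ g)=\mu(f)\mu(g)$ for all $f$ and $g$. The \emph{perfect composition problem} asks whether approximate degree is equivalent to a multiplicative measure. This is the constant-free form of the composition conjecture. We do not know who first raised it, and to our knowledge it has remained open.

In this paper we solve the problem in the negative. We first identify the only possible candidate for such a measure. It is an adversary bound for polynomials, and it computes the amortized approximate degree with no loss in the constant. We then show that the candidate is not multiplicative.

\subsection{An adversary bound with finite propagation}
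Let $H$ be a self-adjoint operator on a finite dimensional Hilbert space, with spectral projections $(E_\lambda)_\lambda$. An operator $a$ has \emph{$H$-propagation at most $d$} if $E_\lambda aE_\kappa=0$ whenever $|\lambda-\kappa|>d$. A \emph{flow on $\Omega_n$} consists of such an $H$ together with commuting self-adjoint unitaries $X=(X_1,\dots,X_n)$, each of $H$-propagation at most $1$. For $p\colon\Omega_n\to\R$, we define
\[
\Lambda(p)=\sup\|[H,p(X)]\|,
\]
where the supremum runs over all flows on $\Omega_n$. Thus $\Lambda(f)$ is the largest speed at which $t\mapsto e^{itH}f(X)e^{-itH}$ can move when each input bit has frequencies in $[-1,1]$.

If the propagation condition is relaxed to $\|[H,X_i]\|\leq1$, the same supremum is $\Adv(f)$ for Boolean $f$ (see \cite{LMRSS11}; we shall not use this). The distinction between these two conditions is familiar from quantum metric geometry, where it separates spectral from commutation Lipschitz numbers \cite{KW12}. Our first result shows that it also separates polynomials from quantum algorithms. Below, $\XOR_M(y)=y_1\cdots y_M$.

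\begin{theoremi}\label{thmA}
Every Boolean function $f$ satisfies
\[
\tfrac13\adeg(f)\leq\Lambda(f)\leq800\,\adeg(f).
\]
Moreover, there is a universal constant $C$ such that, for all $M\in\N$ and $\eps\in(0,1)$,
\[
\Big(M-\frac{C\sqrt M}{1-\eps}\Big)\Lambda(f)\leq\deg_\eps(\XOR_M\circ f)\leq\Big(M+C\sqrt M\log\frac e\eps\Big)\Lambda(f).
\]
In particular, $\lim_M\deg_\eps(\XOR_M\circ f)/M=\Lambda(f)$ for every $\eps\in(0,1)$.
\end{theoremi}

The first assertion is close to earlier work. Aaronson, Ben-David, Kothari, Rao and Tal \cite{ABKRT21} bounded spectral sensitivity by approximate degree through a commutator estimate for one particular flow. Belovs \cite{Bel23} converted dual polynomials into adversary matrices by filtering a Hilbert space by degree, and our Lemma \ref{lem:lift} extends his construction. The point of Theorem \ref{thmA} is the second assertion. Sherstov's XOR lemma \cite{She12} determines the order of magnitude of $\deg_\eps(\XOR_M\circ f)$, whereas we need the leading constant. As an example, Theorem \ref{thmA} gives that the inner product function on $2M$ bits has approximate degree $\sqrt2M+O(\sqrt M)$ (Remark \ref{rem:IP}).

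\subsection{Composition}
Our second result says that $\Lambda$ composes with no asymptotic loss when the two functions are separated by a wide parity gate. The error term is uniform in the inner function, so the result can be iterated.

\begin{theoremi}\label{thmB}
For every Boolean function $f$ there is $C_f>0$ such that
\[
\big|\Lambda(f\circ\XOR_M\circ g)-M\Lambda(f)\Lambda(g)\big|\leq C_fM^{3/4}\Lambda(g)
\]
for all $M\geq2$ and all Boolean functions $g$.
\end{theoremi}

The lower bound in Theorem \ref{thmB} is an operator version of the dual block composition of Shi and Zhu, Lee, and Sherstov \cite{SZ09,Lee09,She13b}. The theorem forces every multiplicative measure equivalent to approximate degree to coincide with $\Lambda$ (Remark \ref{rem:unique}). This reduces the perfect composition problem to a question about functions of bounded size, and leads to our main result.

\begin{theoremi}\label{thmC}
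There are Boolean functions $f$ and $g$ and a constant $c>0$ such that, for all sufficiently large $k$,
\[
\adeg\big((f\circ g)^k\big)\geq N_k^{\,c}\cdot\adeg\big(f^k\circ g^k\big),
\]
where $N_k$ is the common number of variables of the two functions. Consequently, no multiplicative measure agrees with approximate degree up to a factor $N^{o(1)}$ on functions of $N$ variables.
\end{theoremi}

The two functions in Theorem \ref{thmC} are read-once formulas built from the same layers of gates in different orders. By \cite{She13a,PP26}, exchanging the two blocks in $f^k\circ g^k$ changes the approximate degree by at most a constant factor. Theorem \ref{thmC} shows that interleaving them changes it by a polynomial factor. In the language of \cite{Tal13,GSS16}, the composition limit of approximate degree is not multiplicative.

We take for $f$ the four-bit function of degree two that Ambainis used to separate degree from quantum query complexity \cite{Amb06}, and for $g$ an AND of parities. The extra speed comes from a diagonal flow on the Fourier side, generated by a Lipschitz perturbation of the Hamming weight. The exponent $c$ that we obtain is very small, and we have not tried to optimize it. The result of \cite{PP26} is not used in our proofs.

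\section{Preliminaries}\label{sec:prelim}

We fix notation and record the standard facts that we need. Hilbert spaces are complex and finite dimensional, and inner products are linear in the first variable.

\subsection{Polynomials and their duals}
For $S\subseteq[n]=\{1,\dots,n\}$, let $\chi_S(x)=\prod_{i\in S}x_i$. These functions form an orthonormal basis of $L_2(\Omega_n)$, taken with the uniform probability measure. We write $p=\sum_S\hat p(S)\chi_S$, and $\deg(p)$ is the largest $|S|$ with $\hat p(S)\neq0$ (with $\deg(0)=0$). The function $\AND_m\colon\Omega_m\to\{-1,1\}$ takes the value $1$ at $\mathbf 1=(1,\dots,1)$ and $-1$ elsewhere. For a measure $\mu$, we write $\mu(p)=\int p\,d\mu$.

\begin{lemma}\label{lem:dual}
Let $f$ be a nonconstant Boolean function on $\Omega_n$, $\eps\in(0,1)$, and $D=\deg_\eps(f)$. There are probability measures $\mu_1$ and $\mu_{-1}$ on $\Omega_n$ such that
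\[
\mu_1(f)-\mu_{-1}(f)>2\eps\quad\text{and}\quad\mu_1(p)=\mu_{-1}(p)\ \text{ whenever }\deg(p)<D.
\]
\end{lemma}

\begin{proof}
We have $D\geq1$, and the uniform distance from $f$ to the polynomials of degree less than $D$ exceeds $\eps$. By the Hahn--Banach theorem, there is a signed measure $\psi$ of total variation $1$ which annihilates these polynomials and has $\psi(f)>\eps$. It annihilates the constants, so its positive and negative parts both have mass $1/2$. Let $\mu_1$ and $\mu_{-1}$ be twice these parts.
\end{proof}

The following is used only in the proof of Theorem \ref{thmC}.

\begin{theorem}[Sherstov \cite{She13a}]\label{thm:sherstov}
There is a universal constant $C_0$ such that $\adeg(f\circ g)\leq C_0\,\adeg(f)\adeg(g)$ for all Boolean functions $f$ and $g$.
\end{theorem}

\subsection{Flows}
We denote a flow by $(\cH,X,H)$, where $\cH$ is the underlying Hilbert space, and we put
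\[
\sigma_t(a)=e^{itH}ae^{-itH}\quad\text{and}\quad\ad_H(a)=[H,a].
\]
For $p\colon\Omega_n\to\R$, the operator $p(X)$ is given by the joint functional calculus, so $\|p(X)\|\leq\|p\|_\infty$. Any subfamily of the $X_i$, together with $H$, is again a flow. We use this without comment when a function is applied to one block of variables.

The next lemma expresses the relation between finite propagation and orbits of exponential type. See \cite[Section 6]{Bra26} for this relation in the setting of uniform Roe algebras.

\begin{lemma}\label{lem:bernstein}
Let $(\cH,X,H)$ be a flow on $\Omega_n$, and let $p\colon\Omega_n\to\R$ have degree at most $d$. For all $\xi,\zeta\in\cH$, the function $t\mapsto\langle\sigma_t(p(X))\xi,\zeta\rangle$ is a linear combination of exponentials $e^{i\omega t}$ with $|\omega|\leq d$. Moreover,
\[
\|\ad_H^k(p(X))\|\leq d^k\|p\|_\infty\quad\text{for all }k\in\N.
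\]
In particular, $\Lambda$ is a seminorm and $\Lambda(p)\leq\deg(p)\|p\|_\infty$.
\end{lemma}

\begin{proof}
Propagation is subadditive under products, so $p(X)$ has $H$-propagation at most $d$. The first assertion follows from $\sigma_t(a)=\sum_{\lambda,\kappa}e^{it(\lambda-\kappa)}E_\lambda aE_\kappa$. Bernstein's inequality \cite[Chapter 11]{Boa54} states that such a linear combination $\varphi$ satisfies $\sup_\R|\varphi'|\leq d\sup_\R|\varphi|$. Apply it $k$ times and evaluate at $t=0$.
\end{proof}

\begin{example}\label{ex:diagonal}
Let $\phi$ be a real function on the subsets of $[n]$ such that $|\phi(S\cup\{i\})-\phi(S)|\leq1$ for all $S$ and $i$. On $L_2(\Omega_n)$, let $X_i$ be multiplication by $x_i$ and let $H_\phi\chi_S=\phi(S)\chi_S$. Since $X_i\chi_S=\chi_{S\triangle\{i\}}$, this is a flow. For $\phi(S)=|S|$ we call it the \emph{standard flow} and denote its generator by $\Delta$. The norm $\|[\Delta,f]\|$ is the spectral sensitivity of $f$ studied in \cite{ABKRT21}.
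\end{example}

\begin{lemma}\label{lem:gates}
For every Boolean function $g$ and all $m\in\N$,
\[
\Lambda(\XOR_m\circ g)\leq m\Lambda(g)\quad\text{and}\quad\Lambda(\AND_m\circ g)\leq\sqrt m\,\Lambda(g).
\]
\end{lemma}

\begin{proof}
Fix a flow, and let $u_i=2P_i-1$ be the value of $g$ on the $i$-th block of variables. The $P_i$ are commuting projections and $\|[H,u_i]\|\leq\Lambda(g)$. The first inequality is the Leibniz rule. For the second, note that $\|[H,2Q-1]\|=2\|(1-Q)HQ\|$ for every projection $Q$. Put $P=P_1\cdots P_m$. Then $1-P\leq\sum_i(1-P_i)$ and $P=P_iP$, so every unit vector $\xi$ satisfies
\[
\|(1-P)HP\xi\|^2\leq\sum_{i=1}^m\|(1-P_i)HP_iP\xi\|^2\leq\frac m4\Lambda(g)^2.
\]
Since $(\AND_m\circ g)(X)=2P-1$, the result follows.
\end{proof}

\section{Lifting flows along Markov kernels}\label{sec:lift}

This section shows that a Markov kernel which divides degrees by $D$ produces flows which are $D$ times faster. A \emph{kernel from $\Omega_n$ to $\Omega_N$} is a family $K=(\mu_y)_{y\in\Omega_n}$ of probability measures on $\Omega_N$. It sends a function $p$ on $\Omega_N$ to the function $Kp(y)=\mu_y(p)$ on $\Omega_n$.

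\begin{lemma}\label{lem:lift}
Let $D>0$ be a real number, and let $K$ be a kernel from $\Omega_n$ to $\Omega_N$ such that $\deg(K\chi_S)\leq|S|/D$ for all $S\subseteq[N]$. For every flow $(\cH,Y,H)$ on $\Omega_n$, there are a flow $(\cH',X,H')$ on $\Omega_N$ and an isometry $J\colon\cH\to\cH'$ such that
\begin{equation}\label{eq:lift}
H'J=D\,JH\quad\text{and}\quad J^*p(X)J=(Kp)(Y)\ \text{ for all }p\colon\Omega_N\to\R.
\end{equation}
In particular, $\Lambda(p)\geq D\,\Lambda(Kp)$ for all $p\colon\Omega_N\to\R$.
\end{lemma}

\begin{proof}
Let $\cH=\bigoplus_y\cH_y$ be the decomposition into joint eigenspaces of $Y$, and put
\[
\cH'=\bigoplus_{y\in\Omega_n}\cH_y\otimes L_2(\mu_y),\qquad J\Big(\bigoplus_y\xi_y\Big)=\bigoplus_y\xi_y\otimes1.
\]
Let $X_j$ act as multiplication by $x_j$ on each $L_2(\mu_y)$. Then $J$ is an isometry and the second identity in \eqref{eq:lift} holds.

To construct $H'$, let $(E_\lambda)_\lambda$ be the spectral projections of $H$ and define, for $s\in\R$,
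\[
\cF_s=\operatorname{span}\big\{\chi_S(X)J\xi\mid S\subseteq[N],\ \xi\in\ran(E_\lambda),\ |S|+D\lambda\leq s\big\}.
\]
This family of subspaces is increasing and right continuous. It equals $\{0\}$ for small $s$. It equals $\cH'$ for large $s$, because the $\chi_S$ span each $L_2(\mu_y)$. Let $H'$ be the self-adjoint operator whose spectral subspace for $(-\infty,s]$ is $\cF_s$, and let $(E'_s)_s$ be its spectral projections. Since $X_j\cF_s\subseteq\cF_{s+1}$, we have $E'_rX_jE'_s=0$ for $r>s+1$. Taking adjoints gives the same for $r<s-1$. So $(\cH',X,H')$ is a flow.

Now let $\zeta\in\ran(E_\kappa)$. Taking $S=\emptyset$ shows that $J\zeta\in\cF_{D\kappa}$. Suppose that $\xi\in\ran(E_\lambda)$ and $|S|+D\lambda<D\kappa$. The operator $(K\chi_S)(Y)$ has $H$-propagation at most $|S|/D<\kappa-\lambda$, and therefore
\[
\langle\chi_S(X)J\xi,J\zeta\rangle=\langle(K\chi_S)(Y)\xi,\zeta\rangle=0.
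\]
Thus $J\zeta$ is orthogonal to $\cF_s$ for all $s<D\kappa$, which gives $H'J\zeta=D\kappa J\zeta$. This proves \eqref{eq:lift}.

Finally, \eqref{eq:lift} implies $J^*[H',p(X)]J=D[H,(Kp)(Y)]$. Taking norms and the supremum over all flows on $\Omega_n$ gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:witness}
Let $f$ be a nonconstant Boolean function on $\Omega_n$, $\eps\in(0,1)$, and $D=\deg_\eps(f)$. There are a flow $(\cH,X,H)$ on $\Omega_n$ and unit vectors $\xi,\zeta\in\cH$ such that
\[
H\xi=0,\qquad H\zeta=D\zeta,\qquad\langle f(X)\xi,\zeta\rangle>\eps.
\]
In particular, $\Lambda(f)\geq\eps\deg_\eps(f)$.
\end{corollary}

\begin{proof}
The measures in Lemma \ref{lem:dual} form a kernel $K$ from $\Omega_1$ to $\Omega_n$. The function $K\chi_S$ is constant if $|S|<D$, and it has degree at most $1\leq|S|/D$ otherwise. Apply Lemma \ref{lem:lift} to the standard flow on $\Omega_1$, and take $\xi=J\chi_\emptyset$ and $\zeta=J\chi_{\{1\}}$. These are eigenvectors with eigenvalues $0$ and $D$, and
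\[
\langle f(X)\xi,\zeta\rangle=\tfrac12\big(\mu_1(f)-\mu_{-1}(f)\big)>\eps.
\]
The last assertion holds because $\langle[H,f(X)]\xi,\zeta\rangle=D\langle f(X)\xi,\zeta\rangle$.
\end{proof}

\section{Dynamical characterization of approximate degree}\label{sec:char}

We now prove Theorem \ref{thmA}. The orbit of a Boolean function under any flow is analytic on a strip of width comparable to $1/\adeg(f)$. This lets us control $M$ copies of $f$ by the first derivative of the orbit alone.

\subsection{Iterated commutators}

\begin{lemma}\label{lem:moments}
Let $f$ be a Boolean function on $\Omega_n$ and let $(\cH,X,H)$ be a flow on $\Omega_n$. Then
\[
\|\ad_H^k(f(X))\|\leq k!\,\big(800\,\adeg(f)\big)^k\quad\text{for all }k\geq1.
\]
\end{lemma}

\begin{proof}
Let $d=\adeg(f)$. Multiplying a $1/3$-approximant of $f$ by $3/4$ gives a polynomial $q$ of degree at most $d$ with $1/2\leq fq\leq1$. For $j\geq0$, let $p_j(x)$ be the expected majority of $2j+1$ independent signs of mean $q(x)$. Then $\deg(p_j)\leq(2j+1)d$, and Hoeffding's inequality gives $\|f-p_j\|_\infty\leq2e^{-(2j+1)/8}$. With $p_{-1}=0$, we obtain
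\[
f=\sum_{j\geq0}(p_j-p_{j-1})\quad\text{and}\quad\|p_j-p_{j-1}\|_\infty\leq5e^{-j/4}.
\]
We apply Lemma \ref{lem:bernstein} to each term and use $s^k\leq k!\,16^ke^{s/16}$ for $s\geq0$. This yields
\[
\|\ad_H^k(f(X))\|\leq5\sum_{j\geq0}e^{-j/4}(2j+1)^kd^k\leq5e^{1/16}k!\,(16d)^k\sum_{j\geq0}e^{-j/8}\leq50\,k!\,(16d)^k,
\]
which is at most $k!\,(800d)^k$.
\end{proof}

Corollary \ref{cor:witness} and the case $k=1$ of Lemma \ref{lem:moments} give
\begin{equation}\label{eq:equiv}
\tfrac13\adeg(f)\leq\Lambda(f)\leq800\,\adeg(f).
\end{equation}
Hence, with $B=2400$, every flow and every Boolean function $f$ satisfy
\begin{equation}\label{eq:moments}
\|\ad_H^k(f(X))\|\leq k!\,\big(B\Lambda(f)\big)^k\quad\text{for all }k\geq1.
\end{equation}

\subsection{Amortized approximate degree}

\begin{proposition}\label{prop:upper}
For every Boolean function $f$, $M\in\N$ and $\eps\in(0,1)$,
\[
\deg_\eps(\XOR_M\circ f)\leq\Big(M+2B\sqrt M\log\frac e\eps\Big)\Lambda(f).
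\]
\end{proposition}

\begin{proof}
We may assume that $f$ is nonconstant, so that $\Lambda(f)>0$. Let $G=\XOR_M\circ f$ and $D=\deg_\eps(G)$. Take the flow and the vectors $\xi,\zeta$ that Corollary \ref{cor:witness} provides for $G$. Write $G(X)=u_1\cdots u_M$, where $u_j$ is the value of $f$ on the $j$-th block. For $t>0$,
\begin{equation}\label{eq:imag}
\eps e^{tD}<\langle e^{tH}G(X)e^{-tH}\xi,\zeta\rangle\leq\prod_{j=1}^M\|e^{tH}u_je^{-tH}\|.
\end{equation}
Let $\tau=1/(2B\sqrt M)$ and $t=\tau/\Lambda(f)$. We expand $e^{tH}u_je^{-tH}=\sum_kt^k\ad_H^k(u_j)/k!$. The term $k=1$ is estimated by the definition of $\Lambda$, and the later terms by \eqref{eq:moments}. Since $B\tau\leq1/2$, this gives
\[
\|e^{tH}u_je^{-tH}\|\leq1+\tau+\sum_{k\geq2}(B\tau)^k\leq1+\tau+\frac1{2M}.
\]
Taking logarithms in \eqref{eq:imag}, we get $tD\leq M\tau+\frac12+\log(1/\eps)$. Dividing by $t$ finishes the proof.
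\end{proof}

For the lower bound, fix a probability density $\rho$ on $\R$ which has a finite first moment $c_1=\int|t|\rho(t)\,dt$ and whose Fourier transform vanishes outside $(-1,1)$. A multiple of $(\sin(t/4)/t)^4$ will do.

\begin{proposition}\label{prop:lower}
For every Boolean function $f$, $M\in\N$ and $\eps\in(0,1)$,
\[
\deg_\eps(\XOR_M\circ f)\geq\Big(M-\frac{4Bc_1\sqrt M}{1-\eps}\Big)\Lambda(f).
\]
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(f)$. Fix a flow $(\cH,X,H)$, and let $u=f(X)$ and $A=\|[H,u]\|\leq\Lambda$. The operator $b=u[H,u]=uHu-H$ is self-adjoint, has norm $A$, and satisfies $ubu=-b$. Its spectrum is therefore symmetric, so there is a unit vector $v$ with $bv=Av$.

Let $\beta(t)=\langle\sigma_t(u)v,uv\rangle$. Then $|\beta|\leq1$, $\beta(0)=1$ and $\beta'(0)=iA$. By \eqref{eq:moments}, $|\beta''|\leq2B^2\Lambda^2$. Taylor's formula gives $|\beta(t)-e^{iAt}|\leq2B^2\Lambda^2t^2$, and hence
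\begin{equation}\label{eq:power}
|\beta(t)^M-e^{iMAt}|\leq2B^2M\Lambda^2t^2\quad\text{for all }t\in\R.
\end{equation}

We now pass to $\cH^{\otimes M}$, with one copy of $X$ on each factor and with the sum of the $M$ copies of $H$ as generator. Each variable changes the eigenvalue of only one summand, so this is again a flow. We keep the notation $X$ and $\sigma_t$ for it. Let $G=\XOR_M\circ f$, $U=G(X)=u^{\otimes M}$ and $V=v^{\otimes M}$. The unit vectors $\sigma_t(U)V$ and $UV$ have inner product $\beta(t)^M$, so \eqref{eq:power} implies
\begin{equation}\label{eq:phase}
\|\sigma_t(U)V-e^{iMAt}UV\|\leq2B\sqrt M\Lambda|t|.
\end{equation}

Let $p$ be a polynomial with $\|G-p\|_\infty\leq\eps$, and define
\[
\varphi(t)=\big\langle\sigma_t(p(X))V,\,e^{iMAt}UV\big\rangle.
\]
Since $Gp\geq1-\eps$ on the cube, we have
\[
\langle\sigma_t(p(X))V,\sigma_t(U)V\rangle=\langle\sigma_t((Gp)(X))V,V\rangle\geq1-\eps.
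\]
Together with \eqref{eq:phase} and $\|p\|_\infty\leq2$, this gives
\begin{equation}\label{eq:positive}
\operatorname{Re}\varphi(t)\geq1-\eps-4B\sqrt M\Lambda|t|\quad\text{for all }t\in\R.
\end{equation}

Put $\gamma=MA-\deg(p)$ and suppose that $\gamma>0$. By Lemma \ref{lem:bernstein}, $\varphi$ is a linear combination of exponentials $e^{i\omega t}$ with $\omega\leq-\gamma$. Its integral against the density $\gamma\rho(\gamma t)$ is therefore zero. Integrating \eqref{eq:positive} against this density, we find
\[
\gamma\leq\frac{4Bc_1\sqrt M\Lambda}{1-\eps}.
\]
This inequality is trivial when $\gamma\leq0$. So $\deg(p)\geq MA-4Bc_1\sqrt M\Lambda/(1-\eps)$, and it remains to take the supremum over all flows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Combine \eqref{eq:equiv} with Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\section{Composition across a layer of parity gates}\label{sec:parity}

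By Theorem \ref{thmA}, the degree needed for $\XOR_M\circ g$ is almost the same for errors near $0$ as for errors near $1$. In this section we turn these two facts into kernels going in opposite directions, and apply Lemma \ref{lem:lift} to each.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $f$ have $n$ variables. We may assume that $g$ is nonconstant. Let $G=\XOR_M\circ g$, and let $N$ be its number of variables. In this proof, the constants implied by $O(\cdot)$ depend only on $f$.

\emph{The lower bound.} Let $\delta=M^{-1/4}$ and $D=\deg_{1-\delta}(G)$. By Theorem \ref{thmA},
\begin{equation}\label{eq:Dlow}
D\geq(M-CM^{3/4})\Lambda(g).
\end{equation}
Let $\mu_1,\mu_{-1}$ be the measures given by Lemma \ref{lem:dual} for $G$ and $\eps=1-\delta$. The inequality $\mu_1(G)-\mu_{-1}(G)>2-2\delta$ implies that $\mu_y(\{G\neq y\})\leq\delta$ for $y=\pm1$.

Consider the kernel $K$ from $\Omega_n$ to $\Omega_{nN}$ given by the measures $\mu_{y_1}\otimes\dots\otimes\mu_{y_n}$. If $S$ meets the $i$-th block in $S_i$, then $K\chi_S(y)=\prod_i\mu_{y_i}(\chi_{S_i})$. The $i$-th factor is independent of $y_i$ unless $|S_i|\geq D$. Hence $\deg(K\chi_S)\leq|S|/D$.

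A union bound gives $\|K(f\circ G)-f\|_\infty\leq2n\delta$. This difference has degree at most $n$, so Lemma \ref{lem:bernstein} shows that $\Lambda(K(f\circ G))\geq\Lambda(f)-2n^2\delta$. By Lemma \ref{lem:lift} and \eqref{eq:Dlow},
\[
\Lambda(f\circ G)\geq D\,\Lambda(K(f\circ G))\geq\big(M\Lambda(f)-O(M^{3/4})\big)\Lambda(g).
\]

\emph{The upper bound.} Now let $\delta=M^{-1/2}$ and $D=\deg_\delta(G)$. By Theorem \ref{thmA},
\begin{equation}\label{eq:Dup}
D\leq(M+O(M^{3/4}))\Lambda(g).
\end{equation}
Dividing a $\delta$-approximant of $G$ by $1+\delta$ gives a polynomial $q$ of degree at most $D$ with $\|q\|_\infty\leq1$ and $\|G-q\|_\infty\leq2\delta$. Let $K'$ be the kernel from $\Omega_{nN}$ to $\Omega_n$ which assigns to $(x^1,\dots,x^n)$ the law of $n$ independent signs with means $q(x^1),\dots,q(x^n)$. Then $K'\chi_S=\prod_{i\in S}q(x^i)$ has degree at most $D|S|$. Lemma \ref{lem:lift}, applied with $1/D$ in place of $D$, gives
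\begin{equation}\label{eq:Kf}
\Lambda(K'f)\leq D\Lambda(f).
\end{equation}

We must still estimate $\Lambda(r)$ for $r=f\circ G-K'f$. The $i$-th sign differs from $G(x^i)$ with probability at most $\delta$, so $\|r\|_\infty\leq2n\delta$. The Fourier expansion of $f$ and the Leibniz rule give
\[
\Lambda(f\circ G)\leq\sum_S|\hat f(S)|\,|S|\,M\Lambda(g)=O(M\Lambda(g)).
\]
Fix a flow on $\Omega_{nN}$. We apply \eqref{eq:moments} to the Boolean function $f\circ G$, and Lemma \ref{lem:bernstein} to $K'f$, which is bounded by $1$ and has degree at most $nD$. This shows that $\|\ad_H^2(r(X))\|=O(M^2\Lambda(g)^2)$. Taylor's formula for $t\mapsto\sigma_t(r(X))$ gives
\[
\|\ad_H(r(X))\|\leq\frac2t\|r\|_\infty+\frac t2\|\ad_H^2(r(X))\|\quad\text{for all }t>0.
\]
With $t=M^{-5/4}/\Lambda(g)$, both terms are $O(M^{3/4}\Lambda(g))$. Thus $\Lambda(r)=O(M^{3/4}\Lambda(g))$, and \eqref{eq:Dup} and \eqref{eq:Kf} complete the proof.
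\end{proof}

\begin{corollary}\label{cor:iterate}
Let $f$ be a Boolean function and let $M\geq2$ satisfy $M\Lambda(f)\geq C_fM^{3/4}$. Then, for all $k\in\N$,
\[
\tfrac1{800}\big(M\Lambda(f)-C_fM^{3/4}\big)^k\leq\adeg\big((f\circ\XOR_M)^k\big)\leq3\big(M\Lambda(f)+C_fM^{3/4}\big)^k.
\]
\end{corollary}

\begin{proof}
The identity function on one bit has $\Lambda=1$, by Lemma \ref{lem:bernstein} and Example \ref{ex:diagonal}. Starting from it, apply Theorem \ref{thmB} $k$ times, and then use \eqref{eq:equiv}.
\end{proof}

\begin{remark}\label{rem:unique}
Suppose that $\mu$ is multiplicative and agrees with approximate degree up to a factor $N^{o(1)}$. Then $\mu(h)=\lim_k\adeg(h^k)^{1/k}$ for every nonconstant $h$ with at least two variables. In particular, $\mu(\XOR_M)=M$. Corollary \ref{cor:iterate} then gives $M\mu(f)=M\Lambda(f)+O(M^{3/4})$ as $M\to\infty$, so $\mu=\Lambda$. This is the sense in which $\Lambda$ is the only candidate.
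\end{remark}

\section{Failure of perfect composition}\label{sec:fail}

In this last section we show that $\Lambda$ is not multiplicative and deduce Theorem \ref{thmC}. Throughout, $F$ is the function of Ambainis \cite{Amb06}:
\[
F(y)=\tfrac12(y_1y_2+y_2y_3+y_3y_4-y_1y_4),\qquad y\in\Omega_4.
\]
It is Boolean, because $2F(y)=y_2(y_1+y_3)+y_4(y_3-y_1)$ and exactly one of the two brackets vanishes. By Lemmas \ref{lem:bernstein} and \ref{lem:gates}, $\Lambda(F)\leq2$ and $\Lambda(\AND_m)\leq\sqrt m$.

\subsection{A flow faster than the standard one}

\begin{proposition}\label{prop:gap}
For all sufficiently large $m$, we have $\Lambda(F\circ\AND_m)>2\sqrt m$.
\end{proposition}

\begin{proof}
We first find a vector on which the standard flow attains the speed $2\sqrt m$, and then perturb the flow.

For $S\subseteq[m]$, let $t_S=(2|S|-m)/\sqrt m$. We write $t$ for the random variable $t_S$ with $S$ uniformly distributed, so that $\E t=\E t^3=0$ and $\E t^2=1$. Define $v,w\in L_2(\Omega_m)$ by
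\[
\hat v(S)=2^{-(m+1)/2}(1-t_S)\quad\text{and}\quad\hat w(S)=2^{-(m+1)/2}(1+t_S).
\]
The function $\sum_S\chi_S$ is supported at $\mathbf 1$. The function $\sum_St_S\chi_S$ is supported on the $m$ neighbours $e_1,\dots,e_m$ of $\mathbf 1$, because $m-2|S|=\sum_j\chi_S(e_j)$. Hence $\AND_m\cdot v=w$. The moments of $t$ show that $v$ and $w$ are orthonormal. Since $|S|=(m+\sqrt m\,t_S)/2$, they also give
\begin{equation}\label{eq:energies}
\langle\Delta v,v\rangle=\frac{m-\sqrt m}2,\qquad\langle\Delta w,w\rangle=\frac{m+\sqrt m}2.
\end{equation}

Let $h=F\circ\AND_m$, $V=v^{\otimes4}\in L_2(\Omega_{4m})$ and $W=hV$. Omitting the tensor signs,
\begin{equation}\label{eq:W}
W=\tfrac12(wwvv+vwwv+vvww-wvvw).
\end{equation}
Any two of these four terms differ in at least two positions, while $\Delta$ is a sum of operators acting on one position each. So there are no cross terms in $\langle\Delta W,W\rangle$, and \eqref{eq:energies} yields
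\begin{equation}\label{eq:standard}
\langle\Delta W,W\rangle-\langle\Delta V,V\rangle=2m-(2m-2\sqrt m)=2\sqrt m.
\end{equation}

Identify subsets of $[4m]$ with tuples $S=(S_1,S_2,S_3,S_4)$ of subsets of $[m]$. Let $P_V$ and $P_W$ be the probability measures with masses $\hat V(S)^2$ and $\hat W(S)^2$. For $m\geq9$, define
\[
\cU=\big\{S\mid S_2=S_3=[m],\ t_{S_1}\geq3,\ t_{S_4}\geq3\big\}.
\]
This family is closed under taking supersets. Therefore $\phi(S)=|S|-1_\cU(S)$ increases by $0$ or $1$ when an element is added to $S$, and it defines a flow as in Example \ref{ex:diagonal}. By \eqref{eq:standard},
\[
\Lambda(h)\geq\langle[H_\phi,h]V,W\rangle=\langle H_\phi W,W\rangle-\langle H_\phi V,V\rangle=2\sqrt m+P_V(\cU)-P_W(\cU).
\]
It is thus enough to prove that $P_W(\cU)<P_V(\cU)$ for large $m$.

Let $S\in\cU$. Then $\hat V(S)\neq0$, and $\hat w(S_i)/\hat v(S_i)=-r_i$, where
\[
r_i=1+\frac2{t_{S_i}-1}.
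\]
We have $r_2=r_3=r$ with $r=1+2/(\sqrt m-1)$. Since $3\leq t_{S_i}\leq\sqrt m$, the numbers $\delta_1=r_1-r$ and $\delta_4=r_4-r$ lie in $[0,1]$. By \eqref{eq:W},
\[
\frac{\hat W(S)}{\hat V(S)}=\tfrac12(r_1r+r^2+rr_4-r_1r_4)=r^2-\tfrac12\delta_1\delta_4.
\]
As $r\geq1$ and $0\leq\delta_1\delta_4\leq1$, the square of this ratio is at most $r^4-\frac34\delta_1\delta_4$.

Under $P_V$ conditioned on $\cU$, the variables $\delta_1$ and $\delta_4$ are independent. Their common mean is
\[
b_m=\frac{2\,\E\big[(t-1)1_{\{t\geq3\}}\big]}{\E\big[(t-1)^21_{\{t\geq3\}}\big]}-(r-1)\geq2\,\mathbb P(t\geq3)-(r-1),
\]
where we used $\E(t-1)^2=2$. Averaging the bound on the squared ratio gives
\[
\frac{P_W(\cU)}{P_V(\cU)}\leq r^4-\tfrac34b_m^2.
\]
As $m\to\infty$, we have $r\to1$, while $\mathbb P(t\geq3)$ tends to a positive limit by the central limit theorem. Hence the right-hand side is less than $1$ for all large $m$.
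\end{proof}

\begin{remark}\label{rem:IP}
By \eqref{eq:energies}, $\langle[\Delta,\AND_m]v,w\rangle=\sqrt m$, so $\Lambda(\AND_m)=\sqrt m$ for every $m$. Theorem \ref{thmA} now gives
\[
\deg_\eps(\XOR_M\circ\AND_m)=\big(M+O_\eps(\sqrt M)\big)\sqrt m.
\]
The case $m=2$ is the inner product function, up to the signs of the inputs and of the output.
\end{remark}

\subsection{Reordering the layers of a formula}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{prop:gap}, we can fix $m$ and $\theta>1$ such that $h=F\circ\AND_m$ satisfies $\Lambda(h)>2\theta\sqrt m$. Then fix $M\geq2$ so large that
\[
M\Lambda(h)-C_hM^{3/4}\geq2\theta M\sqrt m.
\]
Let $f=F$ and $g=\AND_m\circ\XOR_M$. Both $(f\circ g)^k$ and $f^k\circ g^k$ have $N_k=(4mM)^k$ variables.

Composition is associative, so $f\circ g=h\circ\XOR_M$. Corollary \ref{cor:iterate} gives
\begin{equation}\label{eq:interleaved}
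\adeg\big((f\circ g)^k\big)\geq\tfrac1{800}\big(2\theta M\sqrt m\big)^k.
\end{equation}
On the other hand, $\adeg(f^k)\leq\deg(f^k)\leq2^k$. Repeated use of Lemma \ref{lem:gates}, followed by \eqref{eq:equiv}, gives $\adeg(g^k)\leq3(M\sqrt m)^k$. By Theorem \ref{thm:sherstov},
\begin{equation}\label{eq:separated}
\adeg(f^k\circ g^k)\leq3C_0\big(2M\sqrt m\big)^k.
\end{equation}
The ratio of the left-hand sides of \eqref{eq:interleaved} and \eqref{eq:separated} is at least $\theta^k/(2400C_0)$. This exceeds $N_k^{\,c}$ for all large $k$ whenever $0<c<\log\theta/\log(4mM)$.

Finally, every multiplicative measure $\mu$ takes the same value $\mu(f)^k\mu(g)^k$ on $(f\circ g)^k$ and on $f^k\circ g^k$. It therefore cannot be within a factor $N_k^{o(1)}$ of both approximate degrees.
\end{proof}

\end{document}
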